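# A short proof of the Hörmander multiplier theorem on graded Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Ruzhansky proved that an operator-valued Fourier multiplier on a graded Lie group is bounded on $L^p$, $1<p<\infty$, if it satisfies a left and a right Hörmander condition of order $s>Q/2$. We give a short proof, including the weak $(1,1)$ endpoint. It uses no singular integral theorem, no Calderón–Zygmund decomposition, no Littlewood–Paley inequality and no theory of Sobolev spaces on the dual. The same argument shows that either one of the two conditions suffices for all $1<p<\infty$.

## 1. Introduction

### Setting

Let $G$ be a graded Lie group, identified with $\mathbb R^n$ by exponential coordinates. The group law is polynomial, $x^{-1}=-x$, and Lebesgue measure is a bi-invariant Haar measure. The dilations $r\cdot x=(r^{v_1}x_1,\dots,r^{v_n}x_n)$, with $v_k\in\mathbb N$, are automorphisms, and $Q=\sum v_k$.

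All homogeneous quasi-norms are equivalent, and we take $|x|=\max_k|x_k|^{1/v_k}$. Then $|xy|\le C(|x|+|y|)$, and the ball $B(y,r)=\{x:|y^{-1}x|<r\}$ has measure $2^nr^Q$.

Put
$$f*k(x)=\int f(y)k(y^{-1}x)\,dy,\qquad \widehat f(\pi)=\int f(x)\pi(x)^*\,dx,\qquad (r\cdot\pi)(x)=\pi(r\cdot x).$$
A *symbol* is a measurable field $\sigma=\{\sigma(\pi):\pi\in\widehat G\}$ of bounded operators, with no uniformity in $\pi$ assumed. Its multiplier $T=T_\sigma$ is given by $\widehat{Tf}=\sigma\widehat f$. The operator $f\mapsto f*k$ has *kernel* $k$ and symbol $\widehat k$. Its adjoint has kernel $\overline{k(x^{-1})}$.

Fix a positive Rockland operator $\mathcal R$ of degree $\nu$, a nonzero $\eta\in C_c^\infty(0,\infty)$, and $s>Q/2$. Following [FR], set $\|\widehat k\|_{H^s}=\|(1+|x|)^sk\|_2$ and
$$\|\sigma\|_{\rm right}=\sup_{r>0}\|\sigma(r\cdot\pi)\,\eta(\pi(\mathcal R))\|_{H^s},\qquad
\|\sigma\|_{\rm left}=\sup_{r>0}\|\eta(\pi(\mathcal R))\,\sigma(r\cdot\pi)\|_{H^s}.$$
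Constants in $\lesssim$ may depend on the fixed data and on $p$, but never on $\sigma$ or on the scales $i,j,a$ used below.

### Known results

The following theorem extends results of Hörmander [Hö] on $\mathbb R^n$ and of De Michele and Mauceri [DM] on the Heisenberg group.

**Theorem 1** (Fischer–Ruzhansky [FR, Theorems 1.2 and 4.11, Corollary 4.12]). *If $\|\sigma\|_{\rm right}<\infty$, then $T$ is of weak type $(1,1)$ and bounded on $L^p$ for $1<p\le2$, with norms $\lesssim\|\sigma\|_{\rm right}$. The same holds for $T^*$ with $\|\sigma\|_{\rm left}$. Consequently*
$$\|T\|_{p\to p}\lesssim\max(\|\sigma\|_{\rm right},\|\sigma\|_{\rm left}),\qquad 1<p<\infty.$$

The proof in [FR] develops the spaces $H^s(\widehat G)$ and shows that the conditions do not depend on $\eta$ and $\mathcal R$. It then constructs the kernel of $T$ away from the origin and verifies Hörmander's integral condition by an $L^1$ mean value theorem. Finally it applies the singular integral theorem of Coifman and Weiss [CW].

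This is the simplest earlier proof I know. The extension to Triebel–Lizorkin spaces by Cardona and Ruzhansky [CR] reuses its kernel estimates. Hong, Hu and Ruzhansky [HHR] obtain Hardy space bounds under the stronger Mihlin condition, using atoms and a Taylor formula on $G$. In these papers the full range of $p$ is obtained from the two conditions together.

### What is new

Section 2 proves Theorem 1 by two direct estimates.

* **The $L^2$ bound** comes from one lemma, whose proof differentiates only a fixed Schwartz function.
* **The weak $(1,1)$ bound** comes from smoothing $f$ near each point at that point's own stopping scale. All sums of operators in the decomposition are finite, and the kernel of $T$ is never formed.

The argument works with any given $\eta$ and $\mathcal R$, so no independence statement is needed. Thus all the steps of [FR] listed above are dropped, and no new outside theorem replaces them.

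The $L^2$ estimate also supplies a missing step. In [FR, §5.2], boundedness of $\sigma$ is inferred from uniform bounds on $\sigma(\pi)1_{[r,2r]}(\pi(\mathcal R))$. Since $\sigma(\pi)$ need not commute with $\pi(\mathcal R)$, this requires a further argument: the $d\times d$ matrix with all entries $d^{-1/2}$ has rows and columns of length one, but norm $\sqrt d$.

A second use of the lemma gives a stronger theorem, which to my knowledge is new.

**Theorem 2.** *Suppose that $A=\min(\|\sigma\|_{\rm right},\|\sigma\|_{\rm left})$ is finite. Then $T$ and $T^*$ are both of weak type $(1,1)$ and bounded on $L^p$ for all $1<p<\infty$, with norms $\lesssim A$.*

Theorem 2 is proved in Section 3. Section 4 deduces the Mihlin version [FR, Theorem 1.1], again from one condition only.

### Results used

Besides the spectral theorem and Marcinkiewicz interpolation, we use three standard facts.

1. **Plancherel theory** [FRb, §§1.8, 4.1]. We have $\|T_\sigma\|_{2\to2}=\operatorname{ess\,sup}_\pi\|\sigma(\pi)\|$, and dilations preserve Plancherel null sets. For bounded Borel $F$, the operator $F(\mathcal R)$ has symbol $F(\pi(\mathcal R))$.
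2. **Hulanicki's theorem** [Hu], [FRb, §4.5]. If $F\in C_c^\infty[0,\infty)$, then $F(\mathcal R)$ has a Schwartz kernel $\varphi$. By homogeneity, $F(r^\nu\mathcal R)$ has kernel $r^{-Q}\varphi(r^{-1}\cdot x)$.
3. **The Hardy–Littlewood maximal inequality** [St, Ch. I, §3]. For $f\in L^1$ and $\tau>0$, the union of all balls $B$ with $\int_B|f|>\tau|B|$ has measure $\lesssim\|f\|_1/\tau$.

The first two are also used in [FR]. The third, like Marcinkiewicz interpolation, is an ingredient of the Coifman–Weiss theorem.

## 2. Proof of Theorem 1

### 2.1. Cutting $T$ into pieces

Choose $q>1$ such that $\eta$ has no zero on some interval $[c,q^\nu c]$. For a function $F$ on $[0,\infty)$, write $F_j$ for the operator $F(q^{j\nu}\mathcal R)$. Define
$$\zeta(\lambda)=\frac{\overline{\eta(\lambda)}}{\sum_{j\in\mathbb Z}|\eta(q^{j\nu}\lambda)|^2},\qquad
\Phi(\lambda)=1-\sum_{j<0}(\eta\zeta)(q^{j\nu}\lambda).$$
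Then $\zeta\in C_c^\infty(0,\infty)$ and $\sum_j(\eta\zeta)(q^{j\nu}\lambda)=1$ for $\lambda>0$. Hence $\Phi\in C_c^\infty[0,\infty)$ is real, equals $1$ near $0$, and satisfies
$$\eta_j\zeta_j=\Phi_j-\Phi_{j+1}.$$
Since $\|\Phi_jf\|_2\lesssim q^{-jQ/2}\|f\|_1\to0$ as $j\to\infty$, we have $1_{\{0\}}(\mathcal R)=0$. So $\sum_j\eta_j\zeta_j=I$ strongly. The same holds with $\pi(\mathcal R)$ in place of $\mathcal R$, for almost every $\pi$.

For an operator $S$ with kernel $k\in L^1$, and for $\varepsilon>0$, put
$$\|S\|_*=\|k\|_1,\qquad \|S\|_{j,\varepsilon}=\int|k(x)|\,(1+q^{-j}|x|)^\varepsilon\,dx.$$
These norms are invariant under adjoints and dominate $\|S\|_{2\to2}$. The second is nonincreasing in $j$, and the quasi-triangle inequality gives $\|SS'\|_{j,\varepsilon}\lesssim\|S\|_{j,\varepsilon}\|S'\|_{j,\varepsilon}$. By Hulanicki's theorem, $\|F_j\|_{j,\varepsilon}\lesssim1$ for each fixed $F\in C_c^\infty[0,\infty)$.

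We use the right condition only through the following consequence.

> **(K)** For each $j\in\mathbb Z$, the field $\sigma(\pi)\,\eta(q^{j\nu}\pi(\mathcal R))$ is the symbol of an operator $S_j$ with $\|S_j\|_{j,\varepsilon}\le A$.

Indeed, write $\sigma(q^{-j}\cdot\pi)\eta(\pi(\mathcal R))=\widehat h(\pi)$. Replacing $\pi$ by $q^j\cdot\pi$ shows that $S_j$ has kernel $q^{-jQ}h(q^{-j}\cdot x)$. For $0<\varepsilon<s-Q/2$, the Cauchy–Schwarz inequality gives
$$\|S_j\|_{j,\varepsilon}=\|(1+|x|)^\varepsilon h\|_1\lesssim\|(1+|x|)^sh\|_2\le\|\sigma\|_{\rm right}.$$

From now on assume (K), normalised so that $A=1$. Put $T_j=S_j\zeta_j$, so that $\|T_j\|_{j,\varepsilon}\lesssim1$.

### 2.2. The $L^2$ bound

We use almost orthogonality, as Knapp and Stein [KS] did for singular integrals on nilpotent groups. A convolution operator need not commute with $\mathcal R$. The next lemma says that it barely connects distant parts of the spectrum if its kernel has any positive moment.

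**Lemma.** *There is $\delta>0$ such that, for all $S$ and all $i,j\in\mathbb Z$,*
$$\|\zeta_i^*S\zeta_j\|_*\lesssim q^{-\delta|i-j|}\,\|S\|_{\max(i,j),\varepsilon}.$$

*Proof.* By taking adjoints and dilating, we may assume $i\le j=0$. Let $k$ and $\varphi$ be the kernels of $S$ and $\zeta_0$, and put $\varphi^y(x)=\varphi(xy^{-1})$. The kernel of $\zeta_i^*S\zeta_0$ is
$$\zeta_i^*(\varphi*k)=\int k(y)\,\zeta_i^*\varphi^y\,dy.$$
The group law and the coefficients of $\mathcal R$ are polynomial. By the chain rule, $(\mathcal R\varphi^y)(xy)$ is a finite sum of derivatives $\partial^\alpha\varphi(x)$ multiplied by polynomials in $(x,y)$. As $\varphi$ is Schwartz, $\|\mathcal R\varphi^y\|_1\lesssim(1+|y|)^m$ for some $m\ge\varepsilon$.

With $F(\lambda)=\overline{\zeta(\lambda)}/\lambda$ we have $\zeta_i^*\varphi^y=q^{i\nu}F_i\mathcal R\varphi^y$. Both $\zeta_i^*$ and $F_i$ are bounded on $L^1$ uniformly in $i$, and $\|\varphi^y\|_1=\|\varphi\|_1$. Therefore
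$$\|\zeta_i^*\varphi^y\|_1\lesssim\min\{1,\ q^{i\nu}(1+|y|)^m\}\le q^{i\nu\varepsilon/m}(1+|y|)^\varepsilon.$$
Integrate against $|k(y)|$ and take $\delta=\nu\varepsilon/m$. ∎

The Lemma with $S=S_i^*S_j$ gives $\|T_i^*T_j\|_{2\to2}\lesssim q^{-\delta|i-j|}$. Let $\chi$ be the indicator function of $\operatorname{supp}\zeta$. Then $T_j=T_j\chi_j$, and $\sum_j\chi(q^{j\nu}\lambda)$ is bounded. Hence
$$\Big\|\sum_{|j|\le J}T_jf\Big\|_2^2
\lesssim\sum_{i,j}q^{-\delta|i-j|}\|\chi_if\|_2\|\chi_jf\|_2
\lesssim\sum_j\|\chi_jf\|_2^2\lesssim\|f\|_2^2.$$
The symbols of these partial sums converge strongly to $\sigma(\pi)$ for almost every $\pi$. So $\sigma$ is essentially bounded, and
$$\|T\|_{2\to2}\lesssim1,\qquad T_j=T(\Phi_j-\Phi_{j+1}).\tag{1}$$

(One may also let $\sigma(\pi)$ be defined initially only on the dense space of vectors with compact $\pi(\mathcal R)$-spectrum in $(0,\infty)$. On each such vector the partial sums eventually agree with $\sigma(\pi)$, so the same estimate gives a bounded extension.)

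### 2.3. The weak $(1,1)$ bound

Smoothing the bad part of a function, instead of subtracting its mean, is an idea of Fefferman [Fe], Hebisch [He], and Duong and McIntosh [DMc]. They apply it to the pieces of a Calderón–Zygmund decomposition. We apply it point by point, which makes that decomposition unnecessary.

Fix $f\in L^1\cap L^2$, $\tau>0$ and $a\in\mathbb Z$. Call a ball $B$ *heavy* if $\int_B|f|>\tau|B|$. The union $\Omega$ of the heavy balls has measure $\lesssim\|f\|_1/\tau$.

Let $j(y)$ be the least integer $j\ge a$ such that none of the balls $B(y,q^l)$, $l\ge j$, is heavy. This function is measurable. It is bounded, because large balls are never heavy. Thus $f$ is the finite sum of the functions $f^{(j)}=f\,1_{\{y:\,j(y)=j\}}$. By (1),
$$T\Phi_af=Tg+b,\qquad g=\sum_j\Phi_jf^{(j)},\qquad b=\sum_{j>a}\ \sum_{a\le i<j}T_if^{(j)}.$$

*Estimate of $b$.* If $j(y)=j>a$, then $B(y,q^{j-1})$ is heavy by minimality. So $|y^{-1}x|\ge q^{j-1}$ for all $x\notin\Omega$. Since $\|T_i\|_{i,\varepsilon}\lesssim1$, the kernel of $T_i$ has $L^1$ norm $\lesssim q^{-\varepsilon(j-i)}$ outside $B(0,q^{j-1})$. Hence
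$$\int_{G\setminus\Omega}|b|\lesssim\sum_j\sum_{i<j}q^{-\varepsilon(j-i)}\|f^{(j)}\|_1\lesssim\|f\|_1.\tag{2}$$

*Estimate of $g$.* For $i\le j$ we have $\Phi_j\Phi_i=F_j$, where $F(\lambda)=\Phi(\lambda)\Phi(q^{(i-j)\nu}\lambda)$. Only finitely many functions $F$ occur, since $F=\Phi$ when $j-i$ is large. By Hulanicki's theorem, the kernel of $\Phi_j\Phi_i$ is therefore bounded by a constant times
$$q^{-jQ}(1+q^{-j}|x|)^{-Q-1}\lesssim\sum_{l\ge j}q^{j-l}\,q^{-lQ}\,1_{B(0,q^l)}(x).$$
At a point $y$ with $j(y)=j$, this gives
$$\sum_{i\le j}|\Phi_j\Phi_if^{(i)}(y)|\lesssim\sum_{l\ge j}q^{j-l}\,q^{-lQ}\int_{B(y,q^l)}|f|\lesssim\tau,$$
because none of these balls is heavy. Expanding the square,
$$\|g\|_2^2\le2\sum_j\sum_{i\le j}\big|\langle\Phi_j\Phi_if^{(i)},f^{(j)}\rangle\big|\lesssim\tau\|f\|_1.\tag{3}$$

By Chebyshev's inequality and (1)–(3),
$$|\{|T\Phi_af|>2\tau\}|\le|\Omega|+\frac1\tau\int_{G\setminus\Omega}|b|+\frac{\|Tg\|_2^2}{\tau^2}\lesssim\frac{\|f\|_1}\tau.$$
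As $a\to-\infty$, $T\Phi_af\to Tf$ in $L^2$, hence almost everywhere along a subsequence. By Fatou's lemma, $T$ is of weak type $(1,1)$.

### 2.4. Conclusion

Marcinkiewicz interpolation bounds $T$ on $L^p$ for $1<p\le2$. The left condition for $\sigma$ is the right condition for $\sigma^*$ with cutoff $\overline\eta$. It therefore gives the same bounds for $T^*=T_{\sigma^*}$, and by duality it bounds $T$ for $2\le p<\infty$. This proves Theorem 1. ∎

## 3. One condition suffices

*Proof of Theorem 2.* Replacing $\sigma$ by $\sigma^*$ if necessary, we may assume (K) with $A=1$. We show that $\sigma^*$ then also satisfies (K), with a smaller exponent.

By (1), $\zeta_i^*T=\sum_jU_{ij}$ strongly on $L^2$, where $U_{ij}=\zeta_i^*S_j\zeta_j$. The Lemma gives $\|U_{ij}\|_*\lesssim q^{-\delta|i-j|}$. Comparing the weights at scales $i$ and $j$ gives
$$\|U_{ij}\|_{i,\varepsilon}\lesssim\|T_j\|_{i,\varepsilon}\le q^{\varepsilon|i-j|}\|T_j\|_{j,\varepsilon}\lesssim q^{\varepsilon|i-j|}.$$
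Let $\theta=\delta/(2\delta+2\varepsilon)$. By Hölder's inequality,
$$\|U_{ij}\|_{i,\theta\varepsilon}\le\|U_{ij}\|_*^{1-\theta}\,\|U_{ij}\|_{i,\varepsilon}^\theta\lesssim q^{-\delta|i-j|/2}.$$
Summing over $j$ and taking adjoints, we get $\|T^*\zeta_i\|_{i,\theta\varepsilon}\lesssim1$.

This is (K) for $\sigma^*$, with $(\zeta,\theta\varepsilon)$ in place of $(\eta,\varepsilon)$. The same $q$ is admissible, since $\zeta$ and $\eta$ have the same zeros. So Section 2 applies to both $T$ and $T^*$, and duality finishes the proof. ∎

Only (K) was used. Thus the conclusions of Theorem 2 hold under this weighted $L^1$ condition, for any $\varepsilon>0$.

## 4. The Mihlin version

Let $\sigma$ be essentially bounded, and let $\kappa\in\mathcal S'(G)$ be the kernel of $T$. Write $[\alpha]=\sum v_k\alpha_k$. By definition, $\Delta^\alpha\sigma$ is the symbol of $f\mapsto f*(x^\alpha\kappa)$.

**Corollary.** *Let $N>Q/2$ be an integer divisible by every $v_k$. Suppose that*
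$$\operatorname*{ess\,sup}_\pi\big\|\Delta^\alpha\sigma(\pi)\,\pi(\mathcal R)^{[\alpha]/\nu}\big\|\le A\qquad\text{whenever }[\alpha]\le N,$$
*or that these bounds all hold with the two factors in the opposite order. Then the conclusions of Theorem 2 hold.*

*Proof.* By taking adjoints, it suffices to treat the displayed condition. We show that $\|\sigma\|_{\rm right}\lesssim A$ with $s=N$. The hypothesis is invariant under $\sigma\mapsto\sigma(r\,\cdot)$, so it is enough to prove
$$\|(1+|x|)^N(\psi*\kappa)\|_2\lesssim A,$$
where $\psi$ is the kernel of $\eta(\mathcal R)$.

Divisibility gives $(1+|x|)^N\lesssim\sum_{[\alpha]\le N}|x^\alpha|$. Also, $(yz)^\alpha$ is a linear combination of monomials $y^\beta z^\gamma$ with $[\beta]+[\gamma]=[\alpha]$. By the hypothesis and Plancherel's theorem,
$$\|(1+|x|)^N(\psi*\kappa)\|_2
\lesssim\sum_{[\beta]+[\gamma]\le N}\|(x^\beta\psi)*(x^\gamma\kappa)\|_2
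\le A\sum_{[\beta]+[\gamma]\le N}\|\mathcal R^{-[\gamma]/\nu}(x^\beta\psi)\|_2.$$
It remains to check that $u=x^\beta\psi$ lies in the domain of every negative power of $\mathcal R$.

For each $M$, Hulanicki's theorem applied to $\lambda^{-M}\eta(\lambda)$ shows that $\psi\in\mathcal R^M\mathcal S(G)$. Integrating by parts, all moments of $\psi$ vanish. Hence so do all moments of $u$.

Let $\phi$ be the kernel of $\Phi_0$. The map $V(y)=\phi(y^{-1}\,\cdot)$ from $\mathbb R^n$ to $L^2(G)$ is smooth and bounded. For every $L\ge1$, it therefore differs from its Taylor polynomial of degree $L-1$ at $0$ by $O(\|y\|^L)$ on all of $\mathbb R^n$, where $\|y\|$ is the Euclidean norm. Subtracting this polynomial gives, for $j\ge0$,
$$\|\Phi_ju\|_2=q^{-jQ/2}\Big\|\int u(y)\,V(q^{-j}\cdot y)\,dy\Big\|_2\le C_L\,q^{-jL}.$$
Since $\Phi=1$ near $0$, the spectral measure of $u$ gives $[0,\lambda]$ a mass that decays faster than every power of $\lambda$ as $\lambda\to0$. So every negative power of $\lambda$ is square integrable for this measure, as required. ∎
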